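\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\entry}[2]{\medskip\noindent #1. {\sl #2.}}
\newcommand{\proofof}[1]{\medskip\noindent{\sl Proof of #1.}}

\begin{document}

\centerline{\bf Four point charges and eleven equilibria}
\bigskip
\centerline{12/2026}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sl Abstract.} Maxwell's bound $(n-1)^2$ allows nine equilibrium points in the field of four point charges. The bound was recently disproved for five charges. We show that it already fails for four: we give four positive charges with exactly eleven equilibria, all non-degenerate. We also prove that eleven is the exact maximum for arbitrary positive charges at the vertices of a tetrahedron which has no obtuse dihedral angle and contains its circumcenter. The upper bounds come from treating the exponent of the force as a real parameter. Eleven is an algebraic bound for the logarithmic potential, and it persists when the exponent moves to Coulomb's value.

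\heading{1. Introduction}

A test particle placed among fixed electric charges can stay at rest only where the field vanishes. There is one such point between two positive charges. There are four of them if three equal charges form an equilateral triangle. In his {\sl Treatise} of 1873, Maxwell [Max] discussed these points and gave $(n-1)^2$ as a bound on their number for $n$ charges. Morse and Cairns [MoC] returned to the problem in 1969. Gabrielov, Novikov and Shapiro [GNS] then stated {\sl Maxwell's conjecture}: if all the equilibria are non-degenerate, there are at most $(n-1)^2$ of them.

In July 2026, Arathoon, Ball and Kvalheim [ABK] found five charges with at least 24 non-degenerate equilibria. They put two small charges on the axis of an equilateral triangle, and made the central equilibrium bifurcate. Their example does not decide the cases of three and four charges. Four is the smallest number for which the charges need not lie in a plane.

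We settle the conjecture for four charges, in the negative. We borrow from [ABK] the setting of a triangle and its axis, but we put on the axis a single charge, which is neither small nor close to the triangle. The counterexample is easy to miss. In the configuration of Theorem 3.2, a change of this charge by one part in a thousand destroys at least six of the eleven equilibria.

{\sl Varying the exponent.} Our method comes from the work of Albouy and Fu [AlF] on three collinear particles. For point vortices, their problem is a cubic equation, so it has at most three solutions. They showed that this bound survives when the exponent of the force becomes any negative number, although the degree then loses its meaning. Their tool is Laguerre's extension [Lag] of Descartes' rule to sums of powers with real exponents. Such a sum appears only after a differentiation and a good choice of the variable.

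We use this idea twice. For a regular pyramid, we solve the equations for the charge at the apex and differentiate. A square root disappears, and what remains is one of Laguerre's sums. For a simplex without symmetry, we move the exponent continuously to the value of the vortices, where B\'ezout's theorem applies. We show that no solution enters or leaves a certain complex sector on the way.

\heading{2. Equilibria of point charges}

\entry{2.1}{The field} Let $q_1,\dots,q_n$ be positive charges at distinct points $a_1,\dots,a_n$ of a Euclidean space, and let $p\geq1$. We set
\[
E(X)=\sum_{i=1}^n q_i\rho_i^{-p}(X-a_i),\qquad \rho_i=(X-a_i)\cdot(X-a_i).\tag{2.1}
\]
Coulomb's law is $p=3/2$. The value $p=1$ corresponds to the logarithmic potential. An {\sl equilibrium} is a point $X\notin\{a_1,\dots,a_n\}$ where $E=0$. It is {\sl non-degenerate} if the differential $DE$ is invertible there. We denote by $\NN$ the number of all equilibria, degenerate or not.

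\entry{2.2}{Barycentric form} We always assume that the $a_i$ are the vertices of a simplex. Put $S=\sum q_i\rho_i^{-p}$. The equation $E=0$ says that $X$ lies in the simplex and has the barycentric coordinates
\[
w_i=q_i\rho_i^{-p}/S.\tag{2.2}
\]
At such a point,
\[
DE=S(I-2pM),\qquad M=\sum_i\frac{w_i}{\rho_i}(X-a_i)(X-a_i)^T,\qquad \operatorname{tr}M=1.\tag{2.3}
\]

\entry{2.3}{Known bounds} For three positive charges, [GNS] gives at most 12 non-degenerate equilibria, and [GNNS] lowers this to 6. Tsai [Tsa] obtained 4 for charges of equal magnitude. Edelsbrunner, Fillmore and Oliveira [EFO] gave general bounds and studied many symmetric configurations. Enciso and Peralta-Salas [EnP] proved that, for Coulomb's law and positive charges in $\real^3$,
\[
\NN\leq 2^{n-4}(n-1)(9n^2+9n+10).
\]
This is 570 for $n=4$. We know of no earlier example of four Coulomb charges with more than nine non-degenerate equilibria. For steeper laws such examples are elementary, and we claim no novelty for the next statement.

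\entry{2.4}{Proposition} If $p>3/2$, four equal charges at the vertices of a regular tetrahedron have at least eleven equilibria.

\medskip
Indeed, the center is an equilibrium with $M=I/3$, so the nearby field points towards it. Join the center to the six midpoints of the edges and to the four centers of the faces. By symmetry, $E$ is tangent to each of these ten segments. It points outwards at the outer end, so it vanishes inside the segment.

This argument stops exactly at Coulomb's law. We shall see that the center is then the only equilibrium.

\entry{2.5}{Question} For $p=3/2$, can four charges have more than nine equilibria, all non-degenerate?

\heading{3. Pyramids and simplices. The results.}

\entry{3.1}{The pyramids} For $h>0$ and $q>0$, the {\sl pyramid} $(h,q)$ consists of three unit charges at
\[
a_1=(1,0,0),\quad a_2=(-1/2,\sqrt3/2,0),\quad a_3=(-1/2,-\sqrt3/2,0),
\]
and of the charge $q$ at $a_4=(0,0,h)$. The tetrahedron is regular for $h=\sqrt2$.

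\entry{3.2}{Theorem} For Coulomb's law, the pyramid with $h=3$ and $q=6.707$ has exactly eleven equilibria, all non-degenerate. Maxwell's conjecture is false for four charges.

\medskip
This is one case of a complete discussion.

\entry{3.3}{Theorem} Let $p=3/2$. There are two positive continuous functions $A(h)$ and $B(h)$ with the following properties. If $h>\sqrt2$, then $B<A$ and
\[
\begin{array}{c|ccccc}
&q<B&q=B&B<q<A&q=A&q>A\\ \hline
\NN&5&8&11&4&3
\end{array}
\]
If $h<\sqrt2$, then $A<B$ and
\[
\begin{array}{c|ccccc}
&q<A&q=A&A<q<B&q=B&q>B\\ \hline
\NN&5&4&9&6&3
\end{array}
\]
If $h=\sqrt2$, then $A=B=1$, and $\NN=5$, $1$ or $3$ according as $q<1$, $q=1$ or $q>1$. Whenever $q\notin\{A,B\}$, all the equilibria are non-degenerate.

\entry{3.4}{Theorem} For every real $p>1$ and every pyramid, $\NN\leq11$.

\medskip
We now drop the symmetry, and allow any number of charges.

\entry{3.5}{Definition} A simplex is {\sl admissible} if none of its dihedral angles exceeds $\pi/2$ and if its circumcenter lies in it or on its boundary.

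\entry{3.6}{Theorem} Let $1\leq p<3$ and $n\geq2$. For any positive charges at the $n$ vertices of an admissible simplex,
\[
\NN\leq 2^n-n-1.
\]

\entry{3.7}{Corollary} Let $3/2\leq p<3$, for instance Coulomb's law. The maximum of $\NN$ over all admissible tetrahedra and all positive charges is exactly 11.

\entry{3.8}{About the scope of these results} Non-degenerate equilibria persist under perturbation. So Maxwell's bound fails on an open set of positions and charges. Letting $h$ decrease to $\sqrt2$ in Theorem 3.3, we find counterexamples arbitrarily close to the regular tetrahedron with equal charges.

We do not determine the maximum over {\sl all} positions of four positive charges. By Theorem 3.2 and [EnP], it lies between 11 and 570.

\heading{4. The formulas}

In 4.1 to 4.5 we consider a pyramid and assume $p>1$. We write $X=(x,y,z)$ and $\tau=w_1+w_2+w_3=1-z/h$.

\entry{4.1}{The three mirror planes} For $i\leq3$ we have $a_i\cdot X=(3w_i-\tau)/2$. Hence $\rho_i+3w_i=X\cdot X+1+\tau$ does not depend on $i$. At an equilibrium, the strictly convex function $\rho\mapsto\rho+3\rho^{-p}/S$ thus takes the same value at $\rho_1$, $\rho_2$ and $\rho_3$. Two of these numbers must be equal. (Such arguments are customary for central configurations; compare [Lea].)

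So every equilibrium lies in one of the three mirror planes. These planes are permuted by the rotations of the pyramid, and meet only on the axis. It suffices to study the axis and the plane $y=0$.

\entry{4.2}{The axis} The point $(0,0,z)$, with $0<z<h$, is an equilibrium if and only if
\[
q=Q(z),\qquad Q(z)=3z(h-z)^{2p-1}(1+z^2)^{-p}.\tag{4.1}
\]
The derivative $Q'$ has the sign of $h-2pz-(2p-1)hz^2$. So $Q$ increases from $0$ to a maximum, which we call $A$, and then decreases to $0$.

\entry{4.3}{The plane $y=0$} Here $w_2=w_3$ and $\rho_2=\rho_3=\rho_1+3x$. Our variable is $r=\rho_2/\rho_1$, which differs from 1 off the axis. By (2.2), an equilibrium satisfies $w_1/w_2=r^p$. We put
\[
s=r^p,\qquad \xi=\frac{s-1}{s+2},\qquad m=\frac{3\xi}{r-1},\qquad H=h^2+\xi^2.
\]
These are analytic functions of $r>0$, with $|\xi|<1$, $\xi'>0$, $m>0$ and $m(1)=p$. The condition $w_1/w_2=s$ means
\[
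w_1=\frac{\tau s}{s+2},\quad w_2=\frac{\tau}{s+2},\quad X=\bigl(\tau\xi,0,h(1-\tau)\bigr),\quad \rho_4=\tau^2H.\tag{4.2}
\]
The condition $\rho_2/\rho_1=r$ then becomes $\rho_1=m\tau$, that is $f(\tau)=0$, where
\[
f(\tau)=(1-\tau\xi)^2+h^2(1-\tau)^2-m\tau.\tag{4.3}
\]
The roots of $f$ have the product $(1+h^2)/H>1$. Therefore $f$ has a root in $]0,1[$ if and only if $f(1)<0$, and this root is unique and simple. We compute
\[
-f(1)=\frac{3T}{(s+2)^2(r-1)},\qquad T=s^2+s+1-3r.\tag{4.4}
\]
The function $T(r)$ is strictly convex, with $T(0)=1$, $T(1)=0$ and $T'(1)=3p-3>0$. It has one other root $r_0\in\,]0,1[$, and $f(1)<0$ means $r>r_0$.

From now on $\tau$ is the root in $]0,1[$. It is analytic on $]r_0,+\infty[$, including at $r=1$. The last condition in (2.2) is $q=w_4\rho_4^p/(w_1\rho_1^p)$, or
\[
q=G(r),\qquad G(r)=\frac{(1-\tau)(s+2)}{\tau s}\Bigl(\frac{\tau H}{m}\Bigr)^p.\tag{4.5}
\]
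All the steps are reversible, so
\[
\NN=\#\{z\in\,]0,h[\ :Q(z)=q\}+3\,\#\{r>r_0: r\neq1,\ G(r)=q\}.\tag{4.6}
\]
As $r\to r_0$, we have $\tau\to1$ and $G\to0$. As $r\to+\infty$, we have $m\sim3/r$ and $1-\xi=o(\sqrt m)$. Then (4.3) gives $1-\tau\sim\sqrt{m/(1+h^2)}$, and $G\to+\infty$.

\entry{4.4}{The differential of the field} Consider the equilibrium $X(r)$ given by (4.2), with $q=G(r)$. Put $\mu_i=w_i/\rho_i$. Two of these quotients do not involve $\tau$:
\[
\mu_1=\frac{s(r-1)}{3(s-1)},\qquad \mu_2=\frac{r-1}{3r(s-1)}.
\]
The $y$-direction is an eigendirection of $M$, with eigenvalue $3\mu_2/2$. The corresponding eigenvalue of $I-2pM$ is
\[
1-3p\mu_2=\frac{r^{p+1}-(p+1)r+p}{r(s-1)}.\tag{4.7}
\]
It is not zero if $r\neq1$, by the strict convexity of $r^{p+1}$.

Let $M_0$ be the restriction of $M$ to the plane $y=0$, and put $J=I-2pM_0$. If $v_i$ is the projection of $X-a_i$ on this plane, then
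\[
M_0=\mu_1v_1v_1^T+2\mu_2v_2v_2^T+\mu_4v_4v_4^T,\qquad w_1v_1+2w_2v_2+w_4v_4=0.\tag{4.8}
\]
The projected charges form a triangle of area $3h/4$, in which $X$ has the barycentric coordinates $w_1$, $2w_2$, $w_4$. The Cauchy--Binet formula gives
\[
\det M_0=\tfrac92h^2\mu_1\mu_2\mu_4\sum_{i=1}^4w_i\rho_i.
\]
Let $\tau_+=(1+h^2)/(H\tau)$ be the other root of $f$. Since $X$ is the barycenter,
\[
\sum w_i\rho_i=\sum w_i|a_i-a_4|^2-\rho_4=\tau(1+h^2)-\tau^2H=\rho_4(\tau_+-1).
\]
Hence $\mu_4\sum w_i\rho_i=(1-\tau)(\tau_+-1)=-f(1)/H$. This is symmetric in the two roots, so the square root has disappeared. We set
\[
\kappa=h^{-2},\qquad K=(s+2)^2+\kappa(s-1)^2,\qquad L=(2p-1)rs-(3p-1)r+p.
\]
Using (4.4) and $\operatorname{tr}M_0=1-3\mu_2/2$, we find
\[
\det M_0=\frac{3s(r-1)T}{2r(s-1)^2K},\qquad 1-2p\operatorname{tr}M_0=-\frac{L}{r(s-1)}.
\]
Consequently
\[
\det J=-\frac{\Phi(r)}{r(s-1)^2K},\qquad \Phi(r)=(s-1)KL-6p^2s(r-1)T.\tag{4.9}
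\]

\entry{4.5}{The derivative of $G$} Differentiating $E=0$ along the curve gives $SJX'=-G'\rho_4^{-p}v_4$. Let $\wedge$ denote the determinant of two vectors of the $(x,z)$-plane. Then
\[
S\,(\det J)\,(X'\wedge v_4)=-G'\rho_4^{-p}\,(v_4\wedge Jv_4).
\]
From $v_4=\tau(\xi,-h)$ we get $X'\wedge v_4=-h\tau^2\xi'$ and $v_4\wedge v_1=-h\tau(1-\xi)$. The law of cosines gives $2v_i\cdot v_4=\rho_i+\rho_4-1-h^2$ for $i=1,2$. So, by (4.8),
\begin{align*}
v_4\wedge Jv_4&=-2p\,w_1(v_4\wedge v_1)\Bigl(\frac{v_1\cdot v_4}{\rho_1}-\frac{v_2\cdot v_4}{\rho_2}\Bigr)\\
&=-p\,w_1h\tau(1-\xi)(1+h^2-\rho_4)\frac{r-1}{\rho_2}.
\end{align*}
As $\rho_4<1+h^2$, the quantity $(r-1)G'$ is a positive multiple of $-\det J$. With (4.9) we obtain
\[
G'(r)=k(r)\,\frac{\Phi(r)}{(r-1)^3},\tag{4.10}
\]
where $k$ is analytic and positive on $]r_0,+\infty[$. In particular, $\Phi$ vanishes at least to the third order at $r=1$. It is a sum of ten powers, $\Phi=\sum c_jr^{\beta_j}$:
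\[
\begin{array}{c|l}
\beta_j&\quad c_j\\ \hline
0&-p(4+\kappa)\\
1&(3p-1)(4+\kappa)\\
p&6p^2+3p\kappa\\
p+1&-24p^2-8p+4+(4-11p)\kappa\\
p+2&18p^2\\
2p&6p^2+3p-3p\kappa\\
2p+1&-6p^2-9p+3+(15p-6)\kappa\\
3p&6p^2+p+p\kappa\\
3p+1&-6p^2+3p-2+(4-9p)\kappa\\
4p+1&(2p-1)(1+\kappa)
\end{array}\tag{4.11}
\]
The exponents are listed in increasing order, except that $2p\leq p+2$ when $p\leq2$.

\entry{4.6}{The system for a general simplex} We work in the space $\real^{n-1}$ of the simplex, with the origin at the circumcenter, so that $|a_i|=R$. The barycentric coordinates are affine functions $w_i(X)=b_i+g_i\cdot X$. They satisfy
\[
\sum b_i=1,\quad \sum b_ia_i=0,\quad \sum g_i=0,\quad \sum(a_i\cdot X)g_i=X.\tag{4.12}
\]
Any $n-1$ of the $g_i$ are independent. The $g_i$ are inner normals to the facets, so the simplex is admissible if and only if
\[
b_i\geq0\ \hbox{ for all } i,\qquad g_i\cdot g_j\leq0\ \hbox{ for all } i\neq j.\tag{4.13}
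\]
This way of describing a simplex is developed in Fiedler's book [Fie]. We extend $\rho_i$ and $w_i$ to $X\in\complex^{n-1}$ as polynomials. For $u=(u_0,\dots,u_n)\in\complex^{n+1}$ we define the linear forms
\[
W_0=2R^2u_0-\sum_{j=1}^nb_ju_j,\qquad W_i=b_iu_0-\frac12\sum_{j=1}^n(g_i\cdot g_j)u_j\quad(1\leq i\leq n).
\]
If $u_0\neq0$, there are unique $\sigma\in\complex$ and $X\in\complex^{n-1}$ with $u_i/u_0=\sigma-2a_i\cdot X$ for $i\geq1$. By (4.12),
\[
\frac{W_i}{u_0}=w_i(X),\qquad \frac{W_0}{u_0}=2R^2-\sigma,\qquad \sum_{i=1}^n\frac{u_iW_i}{u_0^2}=\sigma-2X\cdot X.
\]
The last two quantities are equal exactly when $\sigma=R^2+X\cdot X$. Thus
\[
u_0W_0=\sum_{i=1}^nu_iW_i\quad\Longleftrightarrow\quad \frac{u_i}{u_0}=\rho_i(X)\ \hbox{ for all } i\geq1.\tag{4.14}
\]
Our quasi-polynomial system, in the non-zero unknowns $u_0,\dots,u_n$, is
\[
W_0=u_0^{-1}\sum_{i=1}^nq_iu_i^{1-p},\qquad W_i=q_iu_i^{-p}\quad(1\leq i\leq n).\tag{4.15}
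\]
Each of its solutions satisfies (4.14). An equilibrium $X$ gives the positive solution $u_0=S^{1/(p+1)}$, $u_i=u_0\rho_i(X)$. Distinct equilibria give distinct solutions.

\heading{5. The proofs}

\proofof{Theorem 3.3} For $p=3/2$ we put $r=t^2$ and $s=t^3$. Table (4.11) gives $2\Phi=(t-1)^4P(t)$, with
\begin{align*}
P(t)={}&(1+\kappa)(4t^{10}+16t^9+40t^8)+(58+61\kappa)t^7+(52+64\kappa)t^6\\
&+(34+37\kappa)t^5+(\kappa-32)t^4-(101+23\kappa)t^3\\
&-(92+23\kappa)t^2-(48+12\kappa)t-(12+3\kappa).
\end{align*}
Whatever the sign of $\kappa-32$, the coefficients have one sign variation. By Descartes' rule, $P$ has a single positive root $t_*$, which is simple. Put $r_*=t_*^2$. By (4.10), $G'$ has the sign of $(r-1)(r-r_*)$. The positive function $G$ tends to $0$ at $r_0$, so it cannot start by decreasing. Hence $r_*>r_0$, and we define $B=G(r_*)$. Both $A$ and $B$ are continuous in $h$.

We claim that $G(1)=A$. By continuity, the point $X(1)$ of the axis is an equilibrium for $q=G(1)$. Its height satisfies $1+z^2=m(1)\tau=\frac32(1-z/h)$, or $h-3z-2hz^2=0$. By 4.2 this is the point where $Q$ is maximal, which proves the claim.

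We have $P(1)=81(2\kappa-1)$. This leaves three cases.

If $h>\sqrt2$, then $r_*>1$. The function $G$ increases from $0$ to $A$, decreases to $B$, and increases to $+\infty$.

If $h<\sqrt2$, then $r_*<1$. The function $G$ increases from $0$ to $B$, decreases to $A$, and increases to $+\infty$.

If $h=\sqrt2$, then $r_*=1$, the function $G$ is increasing, and $B=A=Q(\sqrt2/4)=1$.

The axis carries two, one or no equilibria according as $q<A$, $q=A$ or $q>A$. Formula (4.6) now gives all the stated values of $\NN$.

Finally let $q\notin\{A,B\}$. At an equilibrium off the axis we have $r\notin\{1,r_*\}$, so (4.7) and (4.9) are both non-zero. At an equilibrium on the axis, $DE$ is symmetric, has zero trace, and commutes with the rotation by $2\pi/3$. Its eigenvalues are therefore $\lambda$, $-\lambda/2$, $-\lambda/2$, where $\lambda$ belongs to the vertical direction. The field on the axis is $(Q(z)-q)(h-z)^{-2}$, so $\lambda=Q'(z)(h-z)^{-2}\neq0$. QED

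\proofof{Theorem 3.2} We must check that $B<6.707<A$ for $h=3$. The maximum of $Q$ is at $z=1/2$, and $A=3\sqrt5$. The number $B$ is the minimum of $G$ on $[1,+\infty[$, so one value of $G$ suffices. We take $t=21/20$, for which
\[
s=\frac{9261}{8000},\qquad \xi=\frac{1261}{25261},\qquad m=\frac{1513200}{1035701}>1.46103,\qquad H<9.0025.
\]
Here $f(\tau)=H\tau^2-(18+2\xi+m)\tau+10$, with
\[
H=9.0024918\ldots,\qquad 18+2\xi+m=19.5608771\ldots
\]
We find $f(0.82279)>4\cdot10^{-5}$ and $f(0.82281)<-4\cdot10^{-5}$. So $\tau$ lies between these two numbers, and
\[
\frac{(1-\tau)(s+2)}{\tau s}<0.5875,\qquad \frac{\tau H}{m}<5.07.
\]
By (4.5), $B^2<0.5875^2\cdot5.07^3<44.983<6.707^2<45=A^2$. QED

\medskip
For a general exponent we cannot divide $\Phi$ by $(r-1)^3$ and keep a finite sum. We divide by $(\log r)^3$ instead, and use the integral form of Laguerre's rule. We only need the following case.

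\entry{5.1}{Lemma} Let $\psi\not\equiv0$ be a continuous function with compact support, which changes sign exactly twice. Then $F(\lambda)=\int\psi(\beta)e^{\beta\lambda}d\beta$ has at most two real zeros.

\medskip\noindent{\sl Proof.} Let the sign change at $\gamma_1$ and $\gamma_2$, and let $D=d/d\lambda$. The function $(D-\gamma_1)(D-\gamma_2)F$ is the integral of $(\beta-\gamma_1)(\beta-\gamma_2)\psi(\beta)e^{\beta\lambda}$, so it never vanishes. Since $(D-\gamma)F=e^{\gamma\lambda}D(e^{-\gamma\lambda}F)$, two applications of Rolle's theorem conclude. QED

\proofof{Theorem 3.4} With the data (4.11), and the notation $\beta_+=\max(\beta,0)$, we set
\[
\psi(\beta)=\frac12\sum c_j(\beta-\beta_j)_+^2,\qquad \varphi(\beta)=\psi'(\beta)=\sum c_j(\beta-\beta_j)_+.
\]
The triple zero of $\Phi$ at $r=1$ gives $\sum c_j=\sum c_j\beta_j=\sum c_j\beta_j^2=0$. So we also have $\psi=-\frac12\sum c_j(\beta_j-\beta)_+^2$, and $\psi$ vanishes outside $[0,4p+1]$. Three integrations by parts give
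\[
\Phi(e^\lambda)=-\lambda^3\int\psi(\beta)e^{\beta\lambda}d\beta.\tag{5.1}
\]
The function $\varphi$ is piecewise affine, and its slope jumps by $c_j$ at $\beta_j$. From the table,
\begin{align*}
\varphi(p+1)&=14p^2-8p+\kappa(2p^2+p)>0,\\
\varphi(2p+1)&=2p^2-5p-\kappa(4p^2-p),\\
\psi(2p+1)&=\tfrac12(1+\kappa)(2p^2-p)>\max\bigl(0,\tfrac12\varphi(2p+1)\bigr).
\end{align*}
We show that $\psi$ changes sign exactly once on each side of $2p+1$.

On the right side, $\varphi$ is convex on $[2p+1,3p+1]$ and positive on $[3p+1,4p+1[$. The set where it is negative is thus an interval. So $\psi$ starts from a positive value, possibly increases, then decreases, and finally increases to $0$. This is one change of sign.

On the left side, $\varphi$ is negative on $]0,1]$, convex on $[1,p+1]$, and positive at $p+1$. Its slope just after $p+1$ is $-18p^2-(6p-3)\kappa$. This slope stays negative if we add to it either one of the coefficients of $r^{p+2}$ and $r^{2p}$. So $\varphi$ decreases from $p+1$ to $\max(p+2,2p)$. It is then affine up to $2p+1$, on an interval of length at most 1.

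The successive signs of $\varphi$ on $]0,2p+1[$ are therefore $-+$, or $-+-$, or $-+-+$. In the first two cases, $\psi(2p+1)>0$ implies that $\psi$ changes sign once. In the third case, the last positive part of the graph of $\varphi$ bounds a triangle of area at most $\frac12\varphi(2p+1)<\psi(2p+1)$. So $\psi$ is positive at its second local minimum, and again it changes sign once.

By Lemma 5.1, (5.1) and (4.10), $G'$ has at most two zeros. The equation $G(r)=q$ has at most three roots, and (4.6) gives $\NN\leq2+3\cdot3$. QED

\medskip
We turn to System (4.15). We fix an admissible simplex, positive charges, and a number $p_1$ with $1\leq p_1<3$. For $1\leq p\leq p_1$ we put
\[
\theta=\frac{\pi}{p+1}.
\]
Let $Z_p$ be the set of solutions of (4.15) with $u_j\neq0$ and $|\arg u_j|\leq\theta$ for $j=0,\dots,n$. Powers have their principal values.

\entry{5.2}{Lemma} If $u\in Z_p$, then $|\arg u_j|<\theta$ for all $j$.

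\medskip\noindent{\sl Proof.} Suppose not. After a conjugation we have $\arg u_k=\theta$ for some $k$. Put $\eta_j=\operatorname{Im}(e^{-i\theta}u_j)$. Since $2\theta\leq\pi$, all the $\eta_j$ are non-positive. Let $\mathcal I$ be the set of the $i\geq1$ with $\eta_i=0$.

The set $\mathcal I$ is not empty. This is clear if $k\geq1$. If $k=0$, the argument of $e^{-i\theta}u_0^{-1}u_i^{1-p}$ lies between $-(p+1)\theta=-\pi$ and $(p-3)\theta\leq0$. The first equation of (4.15) then gives $-\sum b_j\eta_j\leq0$. So $\eta_j=0$ whenever $b_j>0$.

Let $i\in\mathcal I$. Either $\arg u_i=\theta$, or $p=1$ and $\arg u_i=-\pi/2$. In both cases $e^{-i\theta}u_i^{-p}$ is real. The equation for $W_i$ gives
\[
b_i\eta_0-\frac12\sum_{j\geq1,\ j\neq i}(g_i\cdot g_j)\eta_j=0.\tag{5.2}
\]
By (4.13) each term is non-positive, so each term is zero. Hence $g_i\cdot g_j=0$ for $i\in\mathcal I$ and $j\notin\mathcal I$. The vector $\sum_{i\in\mathcal I}g_i=-\sum_{j\notin\mathcal I}g_j$ is orthogonal to itself, so it vanishes. This forces $\mathcal I=\{1,\dots,n\}$. Taking in (5.2) an index with $b_i>0$, we also get $\eta_0=0$.

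All the quotients $u_i/u_0$ are now real, so the point $X$ of 4.6 is real. By (4.14) these quotients are positive, and all the $u_j$ have the argument $\theta$. Then each $w_i(X)=q_iu_i^{-p}/u_0$ is negative. This contradicts $\sum w_i=1$. QED

\entry{5.3}{Lemma} Up to a factor, there are exactly $n+1$ non-zero vectors $v\in\complex^{n+1}$ with $v_jW_j(v)=0$ for $j=0,\dots,n$. They are $(0,1,\dots,1)$ and the vectors $\bigl(1,\rho_1(a_k),\dots,\rho_n(a_k)\bigr)$, $1\leq k\leq n$.

\medskip\noindent{\sl Proof.} These vectors are solutions by (4.12) and (4.14). Conversely, a solution also satisfies $\bar v_jW_j(v)=0$. If $v_0=0$, summing over $j\geq1$ shows that $\sum v_jg_j$ has zero Hermitian norm. Hence $v_1=\dots=v_n$.

If $v_0\neq0$, (4.14) gives a point $X$ with $w_i(X)\rho_i(X)=0$ for all $i$. Therefore
\[
0=\sum w_i\rho_i=R^2-X\cdot X,\qquad 0=\sum\bar w_i\rho_i=R^2+X\cdot X-2X\cdot\bar X.
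\]
So $X\cdot X=X\cdot\bar X$, and $X$ is real. Some $w_k$ is not zero. Then $\rho_k=0$ and $X=a_k$. QED

\entry{5.4}{Lemma} The set of pairs $(p,u)$ with $1\leq p\leq p_1$ and $u\in Z_p$ is compact. For $p=1$, the set of all complex solutions of (4.15) is bounded.

\medskip\noindent{\sl Proof.} We prove boundedness in both situations at once. Suppose that $\|u\|\to\infty$ along a sequence of solutions. We may assume that $p$ converges and that $u/\|u\|\to v$. From $|u_i|^p|W_i|=q_i$ we get $v_iW_i(v)=0$ for $i\geq1$. Then (4.14) gives $v_0W_0(v)=0$, and Lemma 5.3 applies. Let $X$ be the point associated to $u$.

Suppose that $v$ is proportional to $(0,1,\dots,1)$. Then $u_i/u_1\to1$, so $w_i/w_1=W_i/W_1\to q_i/q_1$. Thus $w_i\to q_i/\sum q_j$, and $X$ converges. But $\rho_i(X)=u_i/u_0$ tends to infinity, a contradiction.

Otherwise $X\to a_k$ for some $k$, and $X\neq a_k$ because $u_k\neq0$. By (4.15), $|w_j||\rho_j|^p/q_j$ does not depend on $j$. For $j\neq k$ this gives $w_j=O(|\rho_k|^p)=O(\|X-a_k\|^2)$. This contradicts $X-a_k=\sum_{j\neq k}w_j(a_j-a_k)$.

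It remains to keep the coordinates of $u\in Z_p$ away from zero. For $i\geq1$ this follows from $|u_i|^p|W_i|=q_i$, since $W_i$ is bounded. Moreover,
\[
|\arg u_i^{1-p}|\leq\frac{p_1-1}{p_1+1}\,\pi<\frac\pi2.
\]
So the real part of $u_0W_0=\sum q_iu_i^{1-p}$ has a positive lower bound, and so has $|u_0|$. QED

\proofof{Theorem 3.6} We use three standard facts (see [GrH]). A compact analytic subset of an open set of $\complex^{n+1}$ is finite. The number of zeros, with multiplicities, of a holomorphic map to $\complex^{n+1}$ is constant under a continuous deformation during which the zeros stay in a compact part of the domain. Finally, $n+1$ quadrics with a finite intersection in the projective space of dimension $n+1$ meet in $2^{n+1}$ points, counted with multiplicities.

In the variables $\zeta_j=(p+1)\log u_j$, the open sectors become the fixed strips $|\operatorname{Im}\zeta_j|<\pi$. By Lemmas 5.2 and 5.4, the solutions stay in a compact part of the product of these strips. So each $Z_p$ is finite, and the sum $\nu$ of its multiplicities does not depend on $p\in[1,p_1]$. By 4.6, $\NN\leq\nu$.

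We bound $\nu$ at $p=1$. There (4.15) is equivalent, with the same multiplicities, to the affine part $\omega=1$ of the projective system
\[
u_0W_0=\Bigl(\sum q_i\Bigr)\omega^2,\qquad u_iW_i=q_i\omega^2\quad(1\leq i\leq n).
\]
The affine solutions form a bounded algebraic set by Lemma 5.4, hence a finite set. By Lemma 5.3 there are exactly $n+1$ solutions with $\omega=0$. Each of these has multiplicity at least 2, because all the derivatives with respect to $\omega$ vanish there.

The map $u\mapsto-u$ preserves the affine system. By Lemma 5.2, the coordinates of the points of $Z_1$ have positive real parts, so $Z_1$ and $-Z_1$ are disjoint. B\'ezout's theorem gives
\[
2\nu+2(n+1)\leq2^{n+1}.
\]
Since $p_1<3$ is arbitrary, the theorem follows. QED

\proofof{Corollary 3.7} Theorem 3.6 gives $\NN\leq11$. For a pyramid, let $e$ be the vertical unit vector. We have $g_4=e/h$ and $g_i=\frac23a_i-e/(3h)$ for $i\leq3$, with the $a_i$ of 3.1. So $g_i\cdot g_4<0$, and $g_i\cdot g_j=(\kappa-2)/9$ for $i<j\leq3$. The circumcenter is on the axis, at the height $(h^2-1)/(2h)$. The pyramid is therefore admissible for $h\geq1$. The value 11 is reached by Theorem 3.2 if $p=3/2$, and by Proposition 2.4 if $p>3/2$. QED

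\heading{6. Two ways of freeing the exponent}

\entry{6.1}{One variable} The pyramid belongs to what [AlF] calls the straight case, where the problem is reduced to a function on an interval. Our function $G$ is not a quasi-polynomial, but its critical points are the zeros of one. Laguerre's rule for finite sums is not quite enough. For large $h$, Table (4.11) has seven sign variations, which would allow $G$ four critical points and the pyramid 17 equilibria. The integrations in (5.1) remove the two superfluous variations.

The value $p=3/2$ is special because $\Phi$ then has a zero of order at least four at $r=1$. The two equilibria of the axis merge at the very point where the three curves of 4.3 cross the axis. For $h>\sqrt2$, eight real equilibria come out of this point together as $q$ decreases through $A$. The three others are already present.

\entry{6.2}{Several variables} Without symmetry, we replaced Rolle's theorem by the conservation of complex solutions. The opening of the sector is dictated by the two kinds of equations in (4.15). The argument of Lemma 5.2 needs $(p+1)\theta\geq\pi$ for the equations $i\geq1$, and $(p+1)\theta\leq\pi$ for the equation $i=0$. That lemma is a discrete maximum principle, and it is the only place where admissibility is used.

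\heading{7. Open questions on equilibria of point charges}

\entry{7.1}{The other tetrahedra} Can four positive charges have more than eleven equilibria? By Corollary 3.7, an example for Coulomb's law must be coplanar, or have an obtuse dihedral angle, or have its circumcenter outside. Theorem 3.4 covers flat pyramids and large exponents, which suggests that the hypotheses of Theorem 3.6 can be weakened. We have not studied charges of both signs.

\entry{7.2}{A replacement for Maxwell's number} Take $n$ generic charges in $\real^3$ and $p=1$. A formal count, which we do not justify here, predicts
\[
\binom n2+\binom n3+\binom{n-1}3
\]
complex equilibria. This is the number attached to $n$ spheres in general position (see [AoM]), diminished by one for each sphere shrunk to a point. For $n=2,3,4,5$ it equals $1,4,11,24$. These are the numbers of real equilibria found, under Coulomb's law, for two charges, for the equilateral triangle, for our pyramid, and in [ABK]. Is this expression an upper bound for Coulomb's law, for every $n$?

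\entry{7.3}{Equal charges} Our examples have charges as close to each other as we wish. We do not know whether four exactly equal charges can have more than nine equilibria.

\heading{References}

\noindent[ABK] P. Arathoon, G. Ball, M.D. Kvalheim, {\sl The Maxwell conjecture is false}, arXiv:2607.27197 (2026)

\noindent[AlF] A. Albouy, Y. Fu, {\sl Euler configurations and quasi-polynomial systems}, arXiv:math-ph/0603075 (2006)

\noindent[AoM] K. Aomoto, Y. Machida, {\sl Hypergeometric integrals associated with hypersphere arrangements and Cayley--Menger determinants}, Hokkaido Math.\ J.\ 49 (2020)

\noindent[EFO] H. Edelsbrunner, C. Fillmore, G. Oliveira, {\sl Counting equilibria of the electrostatic potential}, Proc.\ London Math.\ Soc.\ 132 (2026) e70163

\noindent[EnP] A. Enciso, D. Peralta-Salas, {\sl The finiteness conjecture for equilibria of electric fields generated by point charges of one sign}, arXiv:2609.03965 (2026)

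\noindent[Fie] M. Fiedler, {\sl Matrices and Graphs in Geometry}, Cambridge University Press (2011)

\noindent[GNNS] A. Gabrielov, D. Novikov, T. Novikov, B. Shapiro, {\sl From 12 to 6: sharpening the three-charge bound in Maxwell's problem}, arXiv:2607.28785 (2026)

\noindent[GNS] A. Gabrielov, D. Novikov, B. Shapiro, {\sl Mystery of point charges}, Proc.\ London Math.\ Soc.\ 95 (2007) pp.\ 443--472

\noindent[GrH] P. Griffiths, J. Harris, {\sl Principles of Algebraic Geometry}, Wiley (1978)

\noindent[Lag] E. Laguerre, {\sl Sur la th\'eorie des \'equations num\'eriques}, J.\ Math.\ Pures Appl., s.\ 3, t.\ 9 (1883) pp.\ 99--146

\noindent[Lea] E.S.G. Leandro, {\sl On the Dziobek configurations of the restricted $(N+1)$-body problem with equal masses}, Discrete Contin.\ Dyn.\ Syst.\ Ser.\ S 1 (2008)

\noindent[Max] J.C. Maxwell, {\sl A Treatise on Electricity and Magnetism}, vol.\ 1, Clarendon Press (1873) \S 113

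\noindent[MoC] M. Morse, S.S. Cairns, {\sl Critical Point Theory in Global Analysis and Differential Topology}, Academic Press (1969)

\noindent[Tsa] Y.-L. Tsai, {\sl Maxwell's conjecture on three point charges with equal magnitudes}, Physica D 309 (2015) pp.\ 86--98

\end{document}
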